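\documentclass{amsart}

\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\seq}[1]{{\left\langle{#1}\right\rangle}}
\newcommand{\rest}[1]{\!\upharpoonright_{#1}}
\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\wock}{\omega_1^{\textup{ck}}}
\newcommand{\leb}{\lambda}
\newcommand{\given}{\,|\,}
\newcommand{\Tur}{\textup{\scriptsize T}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Higher weak 2-randomness and $\Pi^1_1$-randomness]{A short separation of higher weak 2-randomness from $\Pi^1_1$-randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bienvenu, Greenberg and Monin that higher weak 2-randomness is strictly weaker than $\Pi^1_1$-randomness. We obtain the theorem in its strong form: some higher weakly 2-random sequence has an approximation which is finite-change along true initial segments. The construction is the plain diagonalisation against all tests, with no action taken to control the approximation. We show that the strings which could spoil the approximation form a test, and so the sequence avoids almost all of them just by being random.
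\end{abstract}

\maketitle

\section{Introduction}

A notion of randomness is specified by a countable collection of null sets. In higher randomness these null sets come from effective descriptive set theory, where $\Pi^1_1$ sets play the part of computably enumerable ones. There are two natural ways to proceed. One is to take all null $\Pi^1_1$ sets of reals. A sequence which lies in none of them is \emph{$\Pi^1_1$-random}; see Hjorth and Nies~\cite{HN}. The other is to keep the shape of a classical test and strengthen only its components. A \emph{higher weak 2-test} is a sequence $\seq{U_k}_{k<\w}$ of open subsets of~$2^\w$, generated by uniformly $\Pi^1_1$ sets of strings, such that $\bigcap_k U_k$ is null. A sequence which lies in no such intersection is \emph{higher weakly 2-random}, or strongly $\Pi^1_1$-ML-random.

Since $\bigcap_k U_k$ is a $\Pi^1_1$ set, $\Pi^1_1$-randomness implies higher weak 2-randomness. Nies \cite[Problem 9.2.17]{Nies} asked about the converse. Chong and Yu~\cite{CY} separated higher weak 2-randomness from the weaker notion of higher Martin-L\"of randomness, and Nies's question was then answered by Bienvenu, Greenberg and Monin.

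\begin{theorem}[\cite{BGM}] \label{thm:separation}
There is a higher weakly 2-random sequence which is not $\Pi^1_1$-random.
\end{theorem}

The purpose of this paper is to give a simpler proof of this result.

\subsection{Approximations}

What is proved in~\cite{BGM} is more precise than Theorem~\ref{thm:separation}, and is phrased in terms of approximations. A function is \emph{$\wock$-computable} if it is $\Sigma_1$-definable over~$L_{\wock}$. An \emph{approximation} of $x\in 2^\w$ is a $\wock$-computable sequence $\seq{x_s}_{s<\wock}$ of elements of~$2^\w$ such that for every~$n$, $x\rest{n}\prec x_s$ for all sufficiently large~$s<\wock$.

\begin{definition}[\cite{BGM}] \label{def:approximations}
Let $\seq{x_s}$ be an approximation of~$x$.
\begin{enumerate}
\item It is \emph{finite-change along true initial segments} if there are no $n<\w$ and stages $t(0)<t(1)<\cdots$ such that for all $i<\w$, $x\rest{n}\prec x_{t(i)}$ and $x_{t(i+1)}(n)\ne x_{t(i)}(n)$.
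\item It is \emph{collapsing} if the stages $\min\{s : x\rest{n}\prec x_s\}$, for $n<\w$, are unbounded in~$\wock$.
\end{enumerate}
\end{definition}

The following is \cite[Proposition 5.7]{BGM}, together with the consequences drawn from it there. (We use the numbering of the arXiv version.) As usual, $O$ is Kleene's complete $\Pi^1_1$ set.

\begin{theorem} \label{thm:strong}
There is a higher weakly 2-random sequence $x\le_\Tur O$ with an approximation which is both finite-change along true initial segments and collapsing. In particular $\w_1^x>\wock$, and $x$ is not $\Pi^1_1$-random.
\end{theorem}

\subsection{Comparison with earlier work}

The proof in \cite[Section 5.4]{BGM} is a dynamic construction. At each stage it chooses a closed set for each potential test, in a way which depends on the closed sets and the initial segment chosen so far. When a potential test turns out not to be a test, the approximation may change infinitely often above some string. That string is then \emph{banished}: later approximations are not allowed to extend it. To make sure that the construction can still go on, the levels are spread out using Ku\v{c}era's coding technique~\cite{Kucera}. Monin's account of the separation in \cite[Section 7]{Monin} also proceeds by building a collapsing approximation.

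We make two changes. The main one is that we banish nothing. There is at most one dangerous string of each length, and these strings can be enumerated. So they yield a test, which the sequence we build passes along with all the others. This removes the need for Ku\v{c}era's technique, and also all dependence of one stage on the earlier ones: $x_s$ is defined outright from the tests as they appear at stage~$s$. The second change is that we choose a component of each test by looking at that test alone. The analysis of limit stages then comes down to continuity of measure, applied to finitely many inequalities.

The rest is borrowed. From~\cite{BGM} we take the plan of collapsing $\wock$ by means of an approximation, the observation that each false test endangers only one string, and the device of following the first component of a test which appears to be small (see the proof of their Proposition~5.2). Our way of choosing bits is the familiar diagonalisation by conditional measure, which goes back at least to Turing's construction of normal numbers; see~\cite{BFP}. No result of~\cite{BGM} is used in the proof.

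\subsection{Standard facts}

We write $\leb$ for Lebesgue measure on~$2^\w$, and $\leb(A\given\s) = 2^{|\s|}\leb(A\cap[\s])$. We rely on three classical facts, for which see \cite{Sacks} and \cite[Chapter 9]{Nies}.

\smallskip

\noindent\textbf{A.} (Enumeration.) A subset of~$\w$ is $\Pi^1_1$ if and only if it is $\Sigma_1$-definable over~$L_{\wock}$. Each $\Pi^1_1$ set $W\subseteq\w$ is the union of an increasing $\wock$-computable sequence $\seq{W_s}_{s<\wock}$ of hyperarithmetic sets, with $W_s=\bigcup_{t<s}W_t$ for limit~$s$. There is a universal $\Pi^1_1$ set.

\smallskip

\noindent\textbf{B.} (Admissibility.) Every $\wock$-computable function from~$\w$ to~$\wock$ is bounded below~$\wock$. If $\w_1^x=\wock$, then the same holds for functions which are $\Sigma_1$-definable over $L_{\wock}[x]$ with parameter~$x$.

\smallskip

\noindent\textbf{C.} (Sacks.) The set $\{y\in 2^\w : \w_1^y>\wock\}$ is $\Pi^1_1$ and null.

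\section{A higher weakly 2-random sequence which collapses \texorpdfstring{$\wock$}{the Church-Kleene ordinal}}

In this section we prove Theorem~\ref{thm:strong}, and with it Theorem~\ref{thm:separation}.

\subsection{Discussion}

From the $e$th potential test we pick the first component which is small, if there is one. We let the first~$n$ bits of~$x$ take care of the components picked for $e<n$. Doing the same at stage~$s$ gives~$x_s$. At a limit stage~$s$, the string $x_t\rest{n}$ converges to $x_s\rest{n}$ as $t\to s$, unless some $e<n$ runs out of small components exactly at~$s$. This happens at most once for each~$e$. If $e$ is the least index to which it happens at~$s$, then the divergence takes place above the single string $x_s\rest{e}$. Since $x$ is random, only finitely many of these strings are initial segments of~$x$. So it suffices to start the approximation late enough.

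\subsection{Construction}

Using~(A), fix a $\Pi^1_1$ set $W\subseteq \w\times\w\times 2^{<\w}$ such that every $\Pi^1_1$ subset of $\w\times 2^{<\w}$ is a section of~$W$, and fix an enumeration $\seq{W_s}$ of~$W$. Let $W_{\wock}=W$. For $e,k<\w$ and $s\le\wock$ let
\[
	U^e_{k,s} = \bigcup\left\{ [\s] : (e,k,\s)\in W_s \right\}.
\]
It is convenient to also let $U^e_{\w,s}=\emptyset$. We omit the subscript~$s$ when $s=\wock$. Thus every higher weak 2-test is $\seq{U^e_k}_{k<\w}$ for some~$e$.

For $s\le\wock$ let $c_s(e)$ be the least $k\le\w$ such that $\leb(U^e_{k,s})\le 2^{-2e-1}$. Note that $c_s(e)$ is non-decreasing in~$s$. We say that $e$ \emph{retires} at~$s$ if $s$ is the least stage such that $c_s(e)=\w$. Let
\[
	V^n_s = \bigcup_{e<n} U^e_{c_s(e),s},
\]
and call a string~$\s$ of length~$n$ \emph{good} at~$s$ if $\leb(V^n_s\given\s)\le 1-2^{-n}$.

The empty string is good, as $V^0_s=\emptyset$. If $\s$ is good at~$s$ and has length~$n$, then
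\[
	\leb(V^{n+1}_s\given\s) \le (1-2^{-n}) + 2^n\cdot 2^{-2n-1} = 1-2^{-(n+1)}.
\]
The left-hand side is the average of $\leb(V^{n+1}_s\given\s0)$ and $\leb(V^{n+1}_s\given\s1)$, so $\s0$ or $\s1$ is good at~$s$. We can therefore define $x_s\in 2^\w$ by recursion: $x_s\rest{n+1}$ is the leftmost one-bit extension of $x_s\rest{n}$ which is good at~$s$. We let $x=x_{\wock}$.

\subsection{Verification}

Both $c_s$ and $x_s$ are defined from~$W_s$ by fixed arithmetical formulas. So $\seq{c_s}_{s<\wock}$ and $\seq{x_s}_{s<\wock}$ are $\wock$-computable, and $x_s$ is hyperarithmetic for $s<\wock$. Also $x\le_\Tur O$. Indeed, the relations $\leb(U^e_k)>2^{-2e-1}$ and $(\forall k<\w)\,\leb(U^e_k)>2^{-2e-1}$ are $\Pi^1_1$, so $O$ computes~$c$; and given $c\rest{n}$, the set of strings of length~$n$ which are not good at~$\wock$ is uniformly~$\Pi^1_1$.

\begin{claim} \label{clm:random}
$x$ is higher weakly 2-random.
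\end{claim}

\begin{proof}
Let $\seq{U^e_k}_{k<\w}$ be a higher weak 2-test. By passing to finite intersections we may assume that it is nested. Then $\leb(U^e_k)\to 0$, and so $c(e)<\w$. If $x$ were in the open set $U^e_{c(e)}$, then for large $n>e$ we would have $[x\rest{n}]\subseteq V^n$, that is, $\leb(V^n\given x\rest{n})=1$. But $x\rest{n}$ is good at~$\wock$.
\end{proof}

In particular $x$ is not hyperarithmetic, as otherwise $\seq{[x\rest{k}]}_{k<\w}$ would be a higher weak 2-test capturing it.

\begin{claim} \label{clm:continuity}
Let $s\le\wock$ be a limit stage and let $n<\w$. If no $e<n$ retires at~$s$, then $x_t\rest{n}=x_s\rest{n}$ for all sufficiently large $t<s$.
\end{claim}

\begin{proof}
Let $e<n$. We first check that $c_t(e)=c_s(e)$ for all large $t<s$. If $c_s(e)=\w$, this holds because $e$ retired before~$s$. If $c_s(e)<\w$, then by continuity of measure, each of the finitely many inequalities $\leb(U^e_{k,s})>2^{-2e-1}$, for $k<c_s(e)$, already holds at a stage before~$s$. From then on $c_t(e)\ge c_s(e)$, and equality follows by monotonicity.

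So there is a final segment~$I$ of~$s$ on which $c_t\rest{n}=c_s\rest{n}$. For each $m\le n$, the sets $V^m_t$ for $t\in I$ increase with~$t$ and have union~$V^m_s$. Hence a string of length~$m$ which is good at~$s$ is good at every $t\in I$, and one which is not good at~$s$ is not good at any sufficiently large $t<s$. Thus for all large $t<s$, the same strings of length at most~$n$ are good at~$t$ and at~$s$. These strings determine the first~$n$ bits of $x_t$ and of~$x_s$.
\end{proof}

\begin{claim} \label{clm:convergence}
No index retires at~$\wock$, and $\seq{x_s}_{s<\wock}$ is an approximation of~$x$.
\end{claim}

\begin{proof}
Suppose that $c(e)=\w$. The function taking $k<\w$ to the least~$s$ such that $\leb(U^e_{k,s})>2^{-2e-1}$ is a total $\wock$-computable function into~$\wock$. By~(B) it has a bound $s<\wock$, and then $c_s(e)=\w$. The second statement now follows from Claim~\ref{clm:continuity}.
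\end{proof}

The next claim is what replaces banishment.

\begin{claim} \label{clm:key}
There is a stage $s_0<\wock$ with the following property. Let $s$ be a limit stage with $s_0<s\le\wock$, and let $n<\w$. If $x\rest{n}\prec x_t$ for unboundedly many $t<s$, then $x_t\rest{n+1}=x_s\rest{n+1}$ for all sufficiently large $t<s$.
\end{claim}

\begin{proof}
If $e$ retires at stage~$r$, let $\rho^e=x_r\rest{e}$; if $e$ never retires, $\rho^e$ is undefined. By Claim~\ref{clm:convergence}, $e\mapsto\rho^e$ is a partial $\wock$-computable function. So by~(A) the open sets
\[
	G_m=\bigcup\left\{ [\rho^e] : e>m \text{ and } \rho^e \text{ is defined} \right\}
\]
are generated by uniformly $\Pi^1_1$ sets of strings. Since $|\rho^e|=e$, we have $\leb(G_m)\le 2^{-m}$. Thus $\seq{G_m}$ is a higher weak 2-test, and by Claim~\ref{clm:random} there is some~$m$ such that $x\notin G_m$. Choose $s_0<\wock$ so that no $e\le m$ retires after~$s_0$.

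Let $s$ and~$n$ be as in the statement. By Claim~\ref{clm:continuity} it is enough to show that no $e\le n$ retires at~$s$. Suppose otherwise, and let $e$ be the least index which retires at~$s$. Then $m<e\le n$. As no smaller index retires at~$s$, Claim~\ref{clm:continuity} gives $x_t\rest{e}=x_s\rest{e}=\rho^e$ for all large $t<s$. Among these stages there is one at which $x\rest{n}\prec x_t$. Hence $\rho^e\prec x$, and so $x\in G_m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
We have seen that $x$ is higher weakly 2-random and computable from~$O$. We discard the stages below~$s_0$; that is, we use the approximation $\seq{x_{s_0+t}}_{t<\wock}$ of~$x$.

Suppose that $s_0\le t(0)<t(1)<\cdots$ and that $x\rest{n}\prec x_{t(i)}$ for all~$i$. By Claim~\ref{clm:key}, applied to $s=\sup_i t(i)$, the bit $x_{t(i)}(n)$ is eventually constant. So the approximation is finite-change along true initial segments.

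Next let $s(n)$ be the least stage $t\ge s_0$ such that $x\rest{n}\prec x_t$. This is non-decreasing in~$n$; let $s=\sup_n s(n)$. We show that $x=x_s$. This is clear if $s(n)$ is eventually constant. If not, then $s$ is a limit stage above~$s_0$, and for each~$n$ the stages $s(n')$, for $n'\ge n$, witness the hypothesis of Claim~\ref{clm:key}. That claim then gives $x\rest{n}\prec x_s$ for each~$n$. Since $x$ is not hyperarithmetic, we conclude that $s=\wock$. So the approximation is collapsing.

Finally, the function $n\mapsto s(n)$ is $\Sigma_1$-definable over $L_{\wock}[x]$ with parameter~$x$, and is unbounded in~$\wock$. By~(B), $\w_1^x>\wock$. By~(C), $x$ is not $\Pi^1_1$-random.
\end{proof}

\subsection{A remark on finite-change approximations}

Suppose that we run the construction not on a universal list but on a uniformly $\Pi^1_1$ list of nested higher weak 2-tests. Then no index retires, and by Claim~\ref{clm:continuity} the approximation converges at every limit stage. So each bit changes only finitely often, and the limit passes every test on the list. This recovers \cite[Proposition 5.3]{BGM}, which says that a higher $\Pi^0_3$ set of measure~$1$ has an element with a finite-change approximation. In~\cite{BGM} the separation is obtained by adding machinery to the construction for that proposition. Here the two results come from one construction, applied to two different lists.

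\end{document}
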